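\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\cl}{cl}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{Tutte's Homotopy Theorem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tutte's path and homotopy theorems say that a graph attached to a connected matroid and a linear class of its circuits is connected, and that its cycles are generated by a few kinds of elementary cycles. They underlie the presentation of the foundation of a matroid, which governs its weak representations over all tracts. Baker, Jin and Lorscheid have asked for a higher-dimensional analogue. We prove one in every dimension: the poset of connected unbalanced sets of nullity at most $k^2+7k+7$ is $k$-connected, for every connected matroid and every proper linear class. The bound cannot be lowered below $2k+1$. We deduce that in each dimension a finite list of elementary cycles, independent of the matroid, generates all cycles.
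\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The representation theory of matroids depends on passing from local data to global data. In the theory of matroids over tracts due to Baker and Bowler \cite{BB}, a weak matroid can be specified by modular elimination or by three-term Grassmann--Pl\"ucker relations, and both conditions involve only very small minors. Such conditions suffice for a topological reason: certain complexes built from the matroid are connected and simply connected.

There are two classical results of this kind. Maurer's theorem \cite{Maurer} concerns bases, and it enters \cite{BB} through an argument of Anderson and Delucchi \cite{AD}. Tutte's theorem \cite{Tutte} concerns circuits. It was the tool with which Tutte found the excluded minors for regular matroids, and it yields the presentation by cross ratios of the {\em foundation} of a matroid, the object which classifies weak representations up to rescaling \cite{GRS,BL,BJL}.

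Maurer's theorem has an evident continuation to higher dimensions, because the basis graph is the $1$-skeleton of a convex polytope. In this paper we show that Tutte's theorem also continues to all dimensions.

\subsection{Unbalanced connected sets}

Let $M$ be a matroid on a finite set $E$, with rank function $r$. The {\bf nullity} of $X\subseteq E$ is $\nu(X)=|X|-r(X)$. When $X$ is a union of circuits, this is its height in the lattice of such unions. We call $X$ {\bf connected} if it is non-empty and $M|X$ is connected. In particular, singletons are connected.

Two circuits form a {\bf modular pair} if their union has nullity $2$. A {\bf linear class} is a set $\Gamma$ of circuits which, whenever it contains a modular pair $C_1,C_2$, contains every circuit in $C_1\cup C_2$. It is {\bf proper} if it omits some circuit. A subset of $E$ is {\bf balanced} if all of its circuits lie in $\Gamma$, and {\bf unbalanced} otherwise.

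Suppose that $M$ is connected and $\Gamma$ is proper. We write $\cP=\cP(M,\Gamma)$ for the poset of unbalanced connected sets, ordered by inclusion, and $\cP_{\le m}$ for the subposet of those of nullity at most $m$. Topological statements about a poset refer to its order complex.

\subsection{The higher homotopy theorem}

The minimal elements of $\cP$ are the circuits outside $\Gamma$, and the elements of nullity $2$ give the steps of Tutte's paths. Tutte's path theorem says that $\cP_{\le2}$ is connected. His homotopy theorem implies that $\cP_{\le4}$ is simply connected, since each of his elementary cycles lies in a connected set of nullity at most $4$. The point is that the numbers $2$ and $4$ do not depend on $M$ or $\Gamma$. Our main result supplies such a number in every dimension.

\begin{theorem*}
Let $M$ be a connected matroid, let $\Gamma$ be a proper linear class, and let $k\ge0$. Then $\cP_{\le m}$ is $k$-connected for every $m\ge k^2+7k+7$.
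\end{theorem*}

A bound on the nullity does not by itself leave finitely many configurations. We therefore also prove a version in which the cells are indexed by minors with a bounded number of elements (Theorem~\ref{thm:finite}). This gives, for each $k$, a finite list of {\bf elementary $k$-cycles} which generate all $k$-cycles in all matroids (Corollary~\ref{cor:elementary}).

\subsection{Relation to the work of Baker, Jin and Lorscheid}

The closest earlier work is \cite{BJL}. Baker, Jin and Lorscheid give a modern account of Tutte's theorem and of its consequences for foundations. They then propose to look for a {\em higher Tutte homotopy theorem}, in which successive complexes are built from small sublattices of the lattice of flats, and they report computations for the next step. Indexing cells by such sublattices is their idea.

Theorem~\ref{thm:finite} shows that finitely many kinds of sublattice suffice at every step. Our complexes are not literally theirs: they also admit decomposable sublattices carrying a marking, whereas we use only indecomposable ones. To our knowledge, no finiteness statement of this kind was known for any $k\ge2$.

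\subsection{The method and other related work}

The proof follows the pattern of a homological stability argument, and it does not use Tutte's theorems. We study the poset $\cR(X)$ of proper unbalanced connected sets which contain a given balanced connected set $X$. We first show that its $k$-cycles are sums of cycles lying in posets $\cR(W)$ with $W$ much larger than $X$. We then show that such cycles bound in $\cR(X)$, because a large $W$ has many elements which can be deleted almost independently.

The first step rests on the shellability of geometric semilattices, due to Wachs and Walker \cite{WW}, and on the standard technique of removing bad vertices from a highly connected complex (see for example \cite{HV}). The second uses ear decompositions \cite{CH} and fundamental graphs \cite{Krogdahl}. Lemma~\ref{lem:family} is in the spirit of the theorem of Chen and Whittle \cite{CW} on removing an element while preserving two connectivities. For a recent polyhedral approach to homotopy theorems for matroids, see \cite{DK}.

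\subsection{What is not proved}

Let $h(k)$ be the least $m$ such that $\cP_{\le m}$ is $k$-connected for all $M$ and $\Gamma$. We obtain
\[
2k+1\ \le\ h(k)\ \le\ k^2+7k+7,
\]
and we do not know the order of growth of $h$. For $k\le1$ our upper bound is weaker than Tutte's values $h(0)=2$ and $h(1)=4$. We also do not determine the minimal list of elementary cycles in any dimension $k\ge2$.

\subsection{Structure of the paper}

Section~\ref{sec:examples} contains examples. The results are stated in Section~\ref{sec:statements} and proved in Section~\ref{sec:proofs}. Our matroid terminology follows \cite{Oxley}.

\section{Examples of linear classes} \label{sec:examples}

\subsection{Standard examples}

\begin{example}
(The empty class) If $\Gamma=\emptyset$, then $\cP$ consists of all connected unions of circuits. For a simple graph, these are the edge sets of its $2$-connected subgraphs.
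\end{example}

\begin{example} \label{ex:avoid}
(Avoiding a set) For $S\subseteq E$, the circuits disjoint from $S$ form a linear class $\Gamma_S$. We write $\Gamma_e$ when $S=\{e\}$. A connected set with at least two elements is unbalanced for $\Gamma_S$ exactly when it meets $S$.
\end{example}

\begin{example}
(Gain graphs) If the directed edges of a graph are labelled by elements of a group, the cycles with trivial product form a linear class \cite{Zaslavsky}. The even cycles are a special case.
\end{example}

\begin{example}
(Matroids over tracts) Let $N$ be the underlying matroid of a weak matroid over a tract, with ground set $E\cup\{p\}$. The circuits of $N/p$ which are also circuits of $N$ form a linear class. Over a field, these are the circuits on which a given linear functional vanishes. Over the Krasner hyperfield, every linear class arises in this way.
\end{example}

\subsection{Examples in which small sets do not suffice}

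\begin{example}
(Tutte's fourth cycle) Double each edge of a triangle, and give the two copies opposite signs. Let $\Gamma$ be the set of positive cycles. The ground set has nullity $4$, and $\cP_{\le3}$ has $7$, $12$ and $6$ elements of nullity $1$, $2$ and $3$ respectively. It is the face poset of a decomposition of the projective plane into six quadrilaterals, so it is not simply connected.
\end{example}

\begin{example} \label{ex:layers}
(Layered graphs) For $k\ge1$, let $G_k$ have vertices $u_i,v_i$ for $0\le i\le k$. Its edges are $e=u_0v_0$, $f=u_kv_k$, and, for $1\le i\le k$, the four edges between $\{u_{i-1},v_{i-1}\}$ and $\{u_i,v_i\}$. We call these four edges the $i$th {\bf layer}. The cycle matroid of $G_k$ is connected and has nullity $2k+1$. Equipped with $\Gamma_{\{e,f\}}$, it will give our lower bound.
\end{example}

\section{The homotopy theorems} \label{sec:statements}

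\subsection{Linear classes and modular cuts} \label{sec:facts}

A {\bf cycle} of a matroid is a union of circuits. A connected set which has at least two elements, or which has positive nullity, is a cycle. A proper subset of a cycle has strictly smaller nullity.

Complementation identifies the cycles of $M$ with the flats of $K=M^*$, and nullity with corank. The connected cycles correspond to the flats $F\ne E$ for which $K/F$ is connected. By Crapo's theorem \cite{Crapo}, the complements of the balanced cycles form a modular cut $\cM$ of $K$, and every non-empty modular cut arises from a linear class. Equivalently, subtracting $1$ from $\nu$ on the unbalanced sets gives the nullity function of a matroid. Supermodularity of that function implies:
\begin{itemize}
\item[(L1)] If $X$ and $Y$ are balanced and $\nu(X\cup Y)+\nu(X\cap Y)=\nu(X)+\nu(Y)$, then $X\cup Y$ is balanced.
\end{itemize}
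Adding the non-basis elements one at a time, we get:
\begin{itemize}
\item[(L2)] If $B$ is a basis of $X$, then $X$ is balanced if and only if all of its fundamental circuits with respect to $B$ lie in $\Gamma$.
\end{itemize}

We will use two further published results.
\begin{itemize}
\item[(L3)] Suppose that the ground set of a matroid is a cycle of nullity $n$, and that $\Gamma$ is a proper linear class. Then the poset of unbalanced cycles other than the ground set is $(n-3)$-connected.
\item[(L4)] Let $B$ be a basis of $X$. The {\bf fundamental graph} has vertex set $X$, and joins each $x\in X\setminus B$ to the other elements of its fundamental circuit. Its components are the components of $M|X$.
\end{itemize}
Here (L4) is due to Krogdahl \cite{Krogdahl}. In (L3), the flats outside $\cM$ form a geometric semilattice of rank $n-1$, and such a semilattice is shellable \cite{WW}.

\subsection{The nullity form}

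For $k\ge-1$, put
\[
n_k=(k+1)(k+6)+2.
\]
Thus $n_{-1}=2$ and $n_k=n_{k-1}+2k+6$. Write $\cP^\circ=\cP\setminus\{E\}$.

\begin{theorem} \label{thm:main}
Let $M$ be connected, let $\Gamma$ be a proper linear class, and let $k\ge-1$.
\begin{enumerate}
\item If $\nu(E)\ge n_k$, then $\cP^\circ$ is $k$-connected.
\item If $m\ge n_k-1=k^2+7k+7$, then $\cP_{\le m}$ is $k$-connected.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:lower}
For the cycle matroid of $G_k$ and the class $\Gamma_{\{e,f\}}$, we have $H_k(\cP_{\le2k};{\mathbb Z})\ne0$. Consequently $h(k)\ge2k+1$.
\end{theorem}

\subsection{The relative form}

\begin{defn}
For a balanced connected set $X$, let $\cR(X)$ be the poset of unbalanced connected sets $Z$ with $X\subsetneq Z\subsetneq E$.
\end{defn}

\begin{theorem} \label{thm:relative}
Let $M$ be connected, let $\Gamma$ be a proper linear class, let $X$ be a balanced connected set, and let $k\ge-1$. If $\nu(E)-\nu(X)\ge n_k$, then $\cR(X)$ is $k$-connected.
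\end{theorem}

For distinct $e,f\in E$, let $\Delta(e,f)$ be the simplicial complex of sets which are disjoint from some circuit through both $e$ and $f$.

\begin{corollary} \label{cor:link}
If $M$ is connected and $\nu(E)\ge n_k$, then $\Delta(e,f)$ is $k$-connected.
\end{corollary}

\subsection{The finite form}

Here it is convenient to use flats, as in \cite{BJL}. Let $K$ be a connected matroid with lattice of flats $\Lambda$. Let $\cM$ be a modular cut which contains the top element of $\Lambda$ but not the bottom element. Given a flat $F$ and a set $S\subseteq E\setminus F$ such that $F\cup S$ spans $K$, put
\[
\Lambda(F,S)=\{\cl(F\cup A)\;:\;A\subseteq S\}.
\]
This {\bf upper sublattice} is isomorphic to the lattice of flats of the minor $(K/F)|S$, and it inherits a modular cut from $\cM$.

\begin{defn}
The upper sublattice $\Lambda(F,S)$ is {\bf admissible} if $F\notin\cM$ and $(K/F)|S$ is connected. Its {\bf size} is its number of atoms. Let $\cW=\cW(\Lambda)$ be the poset of admissible upper sublattices, ordered by inclusion, and let $\cW_{\le s}$ consist of those of size at most $s$.
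\end{defn}

Define $s_{-1}=1$ and $s_k=(k+1)s_{k-1}+(k+3)n_k$ for $k\ge0$.

\begin{theorem} \label{thm:finite}
For all $K$ and $\cM$ as above, and all $k\ge-1$ and $s\ge s_k$, the poset $\cW_{\le s}$ is $k$-connected.
\end{theorem}

Put $\Sigma_k(\Lambda)=\cW_{\le s_{k-1}}$. Then $\Sigma_0(\Lambda)$ is the set of hyperplanes outside $\cM$, and $\Sigma_k(\Lambda)$ is $(k-1)$-connected.

\begin{corollary} \label{cor:elementary}
For $k\ge0$, the group $\tilde H_k(\Sigma_k(\Lambda))$ is generated by the images of the groups $\tilde H_k(\Sigma_k(\Lambda'))$, where $\Lambda'$ runs over the admissible upper sublattices of size at most $s_k$.
\end{corollary}

There are only finitely many geometric lattices with a modular cut and at most $s_k$ atoms. Choosing generators of $\tilde H_k(\Sigma_k(\Lambda'))$ for each of them gives the finite list of elementary $k$-cycles.

\section{Proofs} \label{sec:proofs}

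\subsection{Tools from poset topology}

By convention, every space is $(-2)$-connected, and $(-1)$-connected means non-empty. We use the following standard facts; see \cite{Bjorner95}, and \cite{Quillen,Bjorner03} for (T4).
\begin{itemize}
\item[(T1)] Order-preserving maps $\phi,\psi$ with $\phi\le\psi$ are homotopic.
\item[(T2)] The join of an $a$-connected complex and a $b$-connected complex is $(a+b+2)$-connected.
\item[(T3)] Adding an element $x$ to a poset $P$ attaches a cone over the {\bf link} $P_{<x}*P_{>x}$. If the link is $j$-connected, the inclusion is a $(j+1)$-connected map. Thus it induces isomorphisms on $\pi_i$ for $i\le j$, and every map from a complex of dimension at most $j+1$ can be deformed into $P$.
\item[(T4)] Let $p:P\to Q$ be order-preserving, and suppose that $p^{-1}(Q_{\le q})$ is $k$-connected for all $q\in Q$. Then every map from a complex of dimension at most $k$ to $Q$ lifts to $P$ up to homotopy.
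\end{itemize}

\subsection{Ears}

An {\bf ear} on a connected set $X$ is a circuit $P$ of $M/X$ which is independent in $M$. Some circuit $C$ of $M$ then satisfies $C\setminus X=P$, and $C$ must meet $X$. So $X\cup P$ is connected, and its nullity is $\nu(X)+1$.

\begin{lemma} \label{lem:ear}
If $X\subsetneq Y$ are connected and $b\in Y\setminus X$, then there is an ear $P$ on $X$ with $b\in P\subseteq Y\setminus X$.
\end{lemma}

\begin{proof}
Choose a circuit $C\subseteq Y$ which contains $b$ and meets $X$. The set $C\setminus X$ is a cycle of $M/X$, so it contains a circuit $P$ of $M/X$ through $b$. Being a proper subset of $C$, the set $P$ is independent in $M$.
\end{proof}

For connected sets $X\subsetneq Y$, let $\cQ(X,Y)$ be the poset of all connected sets strictly between them.

\begin{lemma} \label{lem:interval}
The poset $\cQ(X,Y)$ is $(\nu(Y)-\nu(X)-3)$-connected.
\end{lemma}

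\begin{proof}
Let $N=(M|Y)/X$. Its ground set is a cycle of nullity $\nu(Y)-\nu(X)$. Let $\Gamma'$ be the set of circuits of $N$ which are not ears, that is, which are circuits of $M$.

Suppose that $P_1,P_2\in\Gamma'$ form a modular pair in $N$. Their union has nullity at least $2$ in $M$, and therefore has the same rank in $M$ as in $N$. Hence $M$ and $N$ have the same restriction to this union. So $\Gamma'$ is a linear class, and it is proper by Lemma~\ref{lem:ear}.

Let $\cU$ be the poset of cycles of $N$, other than $Y\setminus X$, which contain an ear. Send $W\in\cQ(X,Y)$ to $W\setminus X\in\cU$, and send $U\in\cU$ to the component of $M|(X\cup U)$ containing $X$. One composite is the identity and the other is bounded above by the identity. So the two posets are homotopy equivalent by (T1), and (L3) applies to $\cU$.
\end{proof}

\subsection{Removing many ears at once}

\begin{lemma} \label{lem:family}
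Let $X\subseteq W$ be connected, and let $d\ge0$ satisfy $\nu(W)-\nu(X)\ge2d-1$. Then there is a partition $W=W_0\sqcup T\sqcup D$ with $|D|=d$ such that:
\begin{itemize}
\item[(a)] $W_0$ is connected and contains $X$;
\item[(b)] $\nu(W_0\cup T)=\nu(W_0)=\nu(W)-d$;
\item[(c)] no element of $D$ lies in $\cl(T)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $d=0$, take $W_0=W$. Suppose that we have such a partition with $|D|=j$, and that $\nu(W)-\nu(X)\ge2j+1$. We construct one with $|D|=j+1$. By (b), we have $\nu(W_0)-\nu(X)\ge j+1$, and every circuit in $W_0\cup T$ lies in $W_0$.

Call a series class $S$ of $M|W_0$ {\bf dangerous} for $a\in D$ if $a\in\cl(T\cup S')$ for some proper subset $S'$ of $S$. We claim that at most one class is dangerous for a given $a$. Suppose that $S_1\ne S_2$ are both dangerous, with corresponding subsets $S_1'$ and $S_2'$. Every circuit in $W_0$ is a union of series classes, so $T\cup S_1'\cup S_2'$ is independent. Therefore
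\[
a\in\cl(T\cup S_1')\cap\cl(T\cup S_2')=\cl(T),
\]
contrary to (c).

Choose one element from each dangerous class. There are at most $j$ chosen elements. Starting from $X$ and applying Lemma~\ref{lem:ear}, we can absorb them all using at most $j$ ears inside $W_0$. Continuing to add ears, we reach a connected set $W_1\subseteq W_0$ which contains $X$ and the chosen elements, and which has nullity $\nu(W_0)-1$. By Lemma~\ref{lem:ear} again, $S=W_0\setminus W_1$ is an ear on $W_1$.

Pick $s\in S$, and put $T'=T\cup(S\setminus\{s\})$ and $D'=D\cup\{s\}$. We check the three conditions for $W=W_1\sqcup T'\sqcup D'$. Condition (a) is clear, and (b) holds because $s$ lies in a circuit of $W_0$. The set $T\cup S$ is independent because $S$ is, so $s\notin\cl(T')$. This proves (c) when $j=0$. If $j\ge1$, then $\nu(W_1)\ge1$, so $W_1$ is a cycle and $S$ is a series class of $M|W_0$. It contains no chosen element, so it is not dangerous. Hence no element of $D$ lies in $\cl(T')$.
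\end{proof}

\subsection{A null-homotopy}

In this subsection and the next, $M$ is connected and $\Gamma$ is proper. If $X\subseteq W$ are balanced and connected, then $\cR(W)\subseteq\cR(X)$.

\begin{proposition} \label{prop:null}
Let $k\ge0$, and let $X\subseteq W$ be balanced connected sets with $\nu(W)-\nu(X)\ge2k+5$. Then every map from a complex of dimension at most $k$ to $\cR(W)$ is null-homotopic in $\cR(X)$.
\end{proposition}

\begin{proof}
Take a partition $W=W_0\sqcup T\sqcup D$ as in Lemma~\ref{lem:family}, with $|D|=k+3$. For an unbalanced connected set $Z\supseteq W$ and a subset $A\subseteq D$, let $\kappa(Z,A)$ be the component of $M|(Z\setminus A)$ which contains $X$. Put
\[
L_Z=\{A\subseteq D\;:\;\kappa(Z,A)\text{ is unbalanced}\}.
\]
This is a simplicial complex, and $L_Z\subseteq L_{Z'}$ whenever $Z\subseteq Z'$.

\medskip
\noindent{\em Claim: $L_Z$ is $k$-connected.}

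By (b), the set $W\setminus D$ spans $W$, and each of its bases is the union of $T$ with a basis of $W_0$. Extend such a basis to a basis $B$ of $Z$. Then $B\cap D=\emptyset$. Let $G$ be the fundamental graph of $Z$ with respect to $B$. For $A\subseteq D$, the fundamental graph of $Z\setminus A$ is $G-A$. By (a) and (L4), the set $W_0$ induces a connected subgraph of $G-D$. By (c), every element of $D$ has a neighbour in $W_0$.

Call an element of $Z\setminus B$ {\bf red} if its fundamental circuit is not in $\Gamma$. No element of $D$ is red, because $W$ is balanced. By (L2) and (L4), we have $A\in L_Z$ exactly when $G-A$ contains a path from a red vertex to $W_0$.

If $G-D$ contains such a path, then $L_Z$ is the full simplex on $D$. Otherwise, let $U$ be the set of elements of $D$ which are adjacent to a component of $G-D$ containing a red vertex. Every path from a red vertex to $W_0$ meets $D$, and its first vertex in $D$ belongs to $U$. Conversely, each $a\in U$ lies on such a path which meets $D$ only in $a$. Hence
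\[
L_Z=\{A\subseteq D\;:\;U\not\subseteq A\}.
\]
Moreover $U\ne\emptyset$, since $\kappa(Z,\emptyset)=Z$ is unbalanced. If $U\ne D$, this complex is a cone. If $U=D$, it is the boundary of a simplex with $k+3$ vertices, which is a $(k+1)$-sphere. This proves the claim.

\medskip

Now let $\cE$ be the set of pairs $(Z,A)$ with $Z\in\cR(W)$ and $\emptyset\ne A\in L_Z$. Order it by declaring $(Z,A)\le(Z',A')$ when $Z\subseteq Z'$ and $A\supseteq A'$. Let $p:\cE\to\cR(W)$ be the projection. The map $(Z',A)\mapsto(Z,A)$ is a deformation retraction of $p^{-1}(\cR(W)_{\le Z})$ onto the poset of non-empty faces of $L_Z$. By the claim and (T4), every map from a complex of dimension at most $k$ to $\cR(W)$ lifts to $\cE$ up to homotopy.

For $(Z,A)\in\cE$ we have
\[
Z\ \supseteq\ \kappa(Z,A)\ \subseteq\ \kappa(E,A).
\]
All three terms lie in $\cR(X)$ and are order-preserving functions of $(Z,A)$. By (T1), the composite $\cE\to\cR(W)\subseteq\cR(X)$ is homotopic to the map $(Z,A)\mapsto\kappa(E,A)$. This last map factors through the poset of non-empty faces of $L_E$, which is $k$-connected by the claim. The proposition follows.
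\end{proof}

\subsection{Proof of the relative form}

Write $n(X)=\nu(E)-\nu(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
We use induction on $k$.

Suppose first that $k=-1$, so that $n(X)\ge2$. By Lemma~\ref{lem:ear}, there is a connected set $Y\supseteq X$ with $\nu(Y)=\nu(E)-2$. Obtain $Y_1$ from $Y$ by adding an ear, and obtain $Y_2$ from $Y$ by adding an ear through an element outside $Y_1$. Then $Y_1\cup Y_2=E$ and $\nu(Y_1\cap Y_2)=\nu(E)-2$. Since $E$ is unbalanced, (L1) shows that $Y_1$ or $Y_2$ is unbalanced. Hence $\cR(X)\ne\emptyset$.

Now let $k\ge0$, and assume the theorem for all smaller values of $k$.

\medskip
\noindent{\em Claim: If $n(X)\ge n_{k-1}+2$, then $\tilde H_k(\cR(X))$ is generated by the images of the groups $\tilde H_k(\cR(W))$, where $W\supseteq X$ is balanced and connected and $\nu(W)=\nu(X)+1$. If $k=1$, then $\pi_1(\cR(X))$ is normally generated by the loops in these subposets.}

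The poset $\cQ(X,E)$ is obtained from $\cR(X)$ by adding its balanced elements $W$. Add them in order of increasing $d=\nu(W)-\nu(X)$. When $W$ is added, its link is
\[
\cQ(X,W)*\cR(W).
\]
We show that this link is $k$-connected when $d\ge2$. The first factor is $(d-3)$-connected by Lemma~\ref{lem:interval}. By (T2), it suffices to show that $\cR(W)$ is $(k-d+1)$-connected. This is vacuous for $d\ge k+3$. For $2\le d\le k+2$ it follows from the induction hypothesis, because
\[
n(W)\ \ge\ n_{k-1}-(d-2)\ \ge\ n_{k-d+1}.
\]

Let $\cQ'$ be the poset reached after the elements with $d=1$ have been added. Since $n(X)\ge k+3$, Lemma~\ref{lem:interval} shows that $\cQ(X,E)$ is $k$-connected. By (T3), so is $\cQ'$. But $\cQ'$ is obtained from $\cR(X)$ by attaching a cone over each $\cR(W)$ with $d=1$. The assertion about homology follows from the exact sequence of the pair $(\cQ',\cR(X))$. When $k=1$, the posets $\cR(X)$ and $\cR(W)$ are connected by the induction hypothesis, and the assertion about $\pi_1$ follows from van Kampen's theorem. This proves the claim.

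\medskip

Suppose now that $n(X)\ge n_k=n_{k-1}+2k+6$. We may apply the claim $2k+5$ times in succession. It follows that $\tilde H_k(\cR(X))$ is generated by the images of the groups $\tilde H_k(\cR(W))$ with $\nu(W)-\nu(X)=2k+5$. These images vanish, by Proposition~\ref{prop:null} applied to the inclusion of the $k$-skeleton of $\cR(W)$. If $k=1$, the same argument shows that $\pi_1(\cR(X))$ is trivial. This finishes the proof for $k\le1$. For $k\ge2$, the poset $\cR(X)$ is $(k-1)$-connected by the induction hypothesis, and the Hurewicz theorem shows that it is $k$-connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:link}]
Take $\Gamma=\Gamma_f$ and $X=\{e\}$. Then $\cR(X)$ consists of the proper connected sets containing $e$ and $f$. Send such a set to its complement, and send a non-empty face $A$ of $\Delta(e,f)$ to the component of $M\backslash A$ containing $e$. By (T1), these order-reversing maps are mutually inverse homotopy equivalences. Now apply Theorem~\ref{thm:relative}.
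\end{proof}

\subsection{Proof of the nullity form}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove (1) for all $k$ simultaneously, by induction on $\nu(E)$. Choose $e\in E$. It is not a loop, since $M$ is connected and $\nu(E)\ge2$. By Theorem~\ref{thm:relative}, the subposet $\cR(\{e\})$ of $\cP^\circ$ is $k$-connected. The remaining elements of $\cP^\circ$ are the unbalanced connected sets $W$ with $e\notin W$. Add them in order of increasing nullity. By (T3), it suffices to show that each link is $(k-1)$-connected.

The link of $W$ is $\cP_{<W}*\cR'$, where $\cR'$ is the poset of proper connected sets containing $W\cup\{e\}$. The first factor is the poset $\cP^\circ$ for $M|W$. By Example~\ref{ex:avoid}, the second factor is the poset $\cR(W)$ for the linear class $\Gamma_e$.

Let $a,b\ge-1$ be the least integers such that $\nu(W)<n_a$ and $\nu(E)-\nu(W)<n_b$. The first factor is $(a-1)$-connected by the induction hypothesis, and the second is $(b-1)$-connected by Theorem~\ref{thm:relative}. So the link is $(a+b)$-connected. The function $x\mapsto x(x+5)$ is superadditive for $x\ge0$, and therefore
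\[
n_k\ \le\ \nu(E)\ \le\ n_a+n_b-2\ \le\ n_{a+b+1}.
\]
Hence $a+b\ge k-1$, as required.

For (2), obtain $\cP$ from $\cP_{\le m}$ by adding the remaining elements in order of increasing nullity. By (1), every link is $k$-connected. The poset $\cP$ is contractible, since it has the greatest element $E$. So $\cP_{\le m}$ is $k$-connected by (T3).
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A circuit of $G_k$ through $e$ and $f$ consists of these two edges together with two vertex-disjoint paths from $\{u_0,v_0\}$ to $\{u_k,v_k\}$. Each path meets each of the pairs $\{u_i,v_i\}$. Hence these circuits correspond to the choices of a perfect matching in every layer. The complements of the two perfect matchings in a layer are two disjoint $1$-simplices. So $\Delta(e,f)$ is a join of $k$ complexes, each homotopy equivalent to $S^0$, and $\Delta(e,f)\simeq S^{k-1}$.

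Since $\nu(E)=2k+1$, we have
\[
\cP_{\le2k}=\cP^\circ=\cQ(\{e\},E)\cup\cQ(\{f\},E).
\]
Both pieces are upward closed in $\cP^\circ$, so their order complexes cover that of $\cP^\circ$. Both are $(2k-2)$-connected by Lemma~\ref{lem:interval}, and hence $(k-1)$-connected. Their intersection is homotopy equivalent to $\Delta(e,f)$, as in the proof of Corollary~\ref{cor:link}. By the Mayer--Vietoris sequence, $H_k(\cP^\circ)$ maps onto $\tilde H_{k-1}(S^{k-1})={\mathbb Z}$.

Finally, if $\cP_{\le m}$ is $k$-connected for all $M$ and $\Gamma$, then so is $\cP_{\le m+1}$, by (T3). Therefore no $m\le2k$ has this property.
\end{proof}

\subsection{Proof of the finite form}

Write $\cW^\circ(\Lambda)=\cW(\Lambda)\setminus\{\Lambda\}$. For $\Lambda'\in\cW(\Lambda)$, the elements strictly below $\Lambda'$ form the poset $\cW^\circ(\Lambda')$, and each of them has smaller size than $\Lambda'$. These posets depend only on the lattice and the modular cut, so we may assume that $K$ is simple.

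\begin{proposition} \label{prop:size}
Let $k\ge-1$. If $\Lambda$ has more than $s_k$ atoms, then $\cW^\circ(\Lambda)$ is $k$-connected.
\end{proposition}

\begin{proof}
We use induction on $k$. Since $\cM$ does not contain the bottom element, some hyperplane $H$ lies outside $\cM$. Then $\{H,E\}$ is an admissible upper sublattice of size $1$, which settles the case $k=-1$. Now let $k\ge0$, and let $\rho$ be the rank of $K$.

\medskip
\noindent{\em Case 1: $\rho\ge n_k$.}

We show that $\cW^\circ(\Lambda)$ is $k$-connected by induction on $|E|$, with no assumption on the number of atoms. Consider the admissible sublattices $\Lambda(F,S)$ with $F\ne\emptyset$. For each of them $K/F$ is connected, so the interval $[F,E]$ is admissible and contains $\Lambda(F,S)$. By (T1), these sublattices form a subposet which is homotopy equivalent to the poset of such intervals. By \S\ref{sec:facts}, the latter is the poset $\cP^\circ$ for $K^*$. It is $k$-connected by Theorem~\ref{thm:main}.

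The other elements of $\cW^\circ(\Lambda)$ are the sublattices $\Lambda(\emptyset,S)$, where $S$ is a proper connected spanning subset of $E$. Add them in order of increasing size. Each has rank $\rho$, so its link is $k$-connected by the induction on $|E|$. The result follows from (T3).

\medskip
\noindent{\em Case 2: $\rho<n_k$.}

By the induction on $k$, every element of size greater than $s_{k-1}$ has a $(k-1)$-connected poset of elements below it. By (T3), every map from a complex of dimension at most $k$ to $\cW^\circ(\Lambda)$ can be deformed into the $k$-skeleton of $\cW_{\le s_{k-1}}$. It therefore suffices to show that the inclusion of this skeleton is null-homotopic.

By (L4), we can add at most $\rho-1$ elements to a basis of $K$ to obtain a connected spanning set $S_0$. For each $w\in\cW_{\le s_{k-1}}$, write $w=\Lambda(F,S)$ with $|S|\le s_{k-1}$, and let $U(w)$ be the union of $S$ with a basis of $F$. For a chain $\sigma$ with at most $k+1$ elements, put
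\[
U(\sigma)=S_0\cup\bigcup_{w\in\sigma}U(w).
\]
This set is connected and spanning, because it contains $S_0$ and $K$ has no loops. Moreover
\[
|U(\sigma)|\ \le\ 2\rho+(k+1)(s_{k-1}+\rho)\ \le\ s_k\ <\ |E|.
\]
So $\Lambda(\emptyset,U(\sigma))\in\cW^\circ(\Lambda)$. On the face poset of the $k$-skeleton we now have order-preserving maps
\[
\max\sigma\ \subseteq\ \Lambda(\emptyset,U(\sigma))\ \supseteq\ \Lambda(\emptyset,S_0).
\]
The first is homotopic to the inclusion of the skeleton, and the last is constant. We conclude by (T1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The contractible poset $\cW$ is obtained from $\cW_{\le s}$ by adding the remaining elements in order of increasing size. Every link is $k$-connected by Proposition~\ref{prop:size}. Now apply (T3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elementary}]
Pass from $\Sigma_k(\Lambda)$ to $\Sigma_{k+1}(\Lambda)$ by adding one sublattice $\Lambda'$ at a time, in order of increasing size. At each step, the kernel of the induced map on $\tilde H_k$ is the image of $\tilde H_k(\cW^\circ(\Lambda'))$. By Proposition~\ref{prop:size} and (T3), the map
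\[
\tilde H_k(\Sigma_k(\Lambda'))\longrightarrow\tilde H_k(\cW^\circ(\Lambda'))
\]
is surjective. By induction on the number of steps, the kernel of the map from $\tilde H_k(\Sigma_k(\Lambda))$ to $\tilde H_k(\Sigma_{k+1}(\Lambda))$ is generated by the images of the groups $\tilde H_k(\Sigma_k(\Lambda'))$. The target of this map is zero by Theorem~\ref{thm:finite}.
\end{proof}

\begin{remark}
The quadratic bound arises because Proposition~\ref{prop:null} spends $2k+5$ units of nullity to gain the $k$th dimension, while Example~\ref{ex:layers} spends only two units per dimension. In view of Tutte's values, it is natural to ask whether $h(k)=2k+2$ for all $k$.
\end{remark}

\end{document}
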